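\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large Linear entropy bound for a rotating system from quantum fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The capture of a spinning body by a Kerr, Kerr--AdS or BTZ black hole suggests the entropy bound $S\le2\pi\sqrt{R^2E^2-J^2}$. We prove a stronger bound, linear in the angular momentum, for the vacuum relative entropy of localized states of free quantum fields. For scalar fields of arbitrary masses in a ball, in $d\ge4$ spacetime dimensions, it reads $S\le2\pi(RE-\sum_i|J_i|)$, where the sum runs over all rotation planes. No smaller function of $RE$ and the $J_i$ is a bound. For massive Bose and Fermi fields of arbitrary spin in a cylinder, in $d\ge3$, we obtain $S\le2\pi[(R+\lambda)E-|J|]$, where $\lambda$ is the largest of the Compton lengths $(s+1)/m$. The generalized second law is not assumed, and the number of species does not enter.
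\end{abstract}
PACS number(s): 04.70.Dy, 03.70.+k, 11.10.Cd, 03.67.-a.

\section{Introduction}

Bekenstein inferred from the generalized second law (GSL) that a system of energy $E$ and radius $R$ has entropy $S\le2\pi RE$, in units $\hbar=c=1$ [1]. Whether the GSL really requires this was disputed by Unruh and Wald [2]. For a system with angular momentum $J$, Hod [3] used capture by a Kerr black hole to propose
\begin{equation}
S\le2\pi\sqrt{R^2E^2-J^2}. \label{hod}
\end{equation}
Bekenstein and Mayo added electric charge [4]. Wang and Abdalla [5] recovered (\ref{hod}), with $R$ the cylindrical radius of the body, from Kerr--AdS and BTZ black holes, and concluded that it is universal. Gour gave a tighter form for extensive systems [6]. These arguments rest on the GSL or on other conjectured entropy bounds, and they do not decide whether matter can come close to (\ref{hod}).

In quantum field theory, Casini [7] related Bekenstein's bound to relative entropy. Longo [8] then proved that the vacuum relative entropy of a state localized in a region of width $2R$ is at most $2\pi RE$, using an inequality of Buchholz, D'Antoni and Longo [9] for the local modular operator. There are extensions to approximately localized states, with sharper estimates in conformal theories [10], and to wave packets [11]. These results have no angular momentum term. The difficulty for massive fields is that the modular flow of a ball is not geometric. It has been studied numerically [12], and a spectral solution was recently found for an interval in $1+1$ dimensions [13].

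In this paper we show that the inequality of [9] improves exponentially with the angular momentum of the quanta. For free fields this replaces the square root in (\ref{hod}) by the difference $RE-|J|$. We first treat scalar fields in a ball, where the result is optimal. We then treat arbitrary spins in a cylinder, including $2+1$ dimensions.

\section{Entropy bound from scalar fields in a ball}

We take at most countably many free real scalar fields, with masses $m\ge0$, in Minkowski spacetime of dimension $d\ge4$. Let $\cal A$ be the von Neumann algebra generated by the fields in $O=\{|x^0|+|{\bf x}|<R\}$. Let $\Omega$ be the vacuum and $\Delta$ the modular operator, so that $\|\Delta^{1/2}X\Omega\|=\|X^*\Omega\|$ for $X\in\cal A$.

A unit vector $\xi$ is {\it localized} in $O$ if $\xi=V\Omega$ for an isometry $V\in\cal A$. Equivalently, $\xi$ agrees with the vacuum on all operators commuting with $\cal A$ [8]. The state need not be coherent or Gaussian. As in [8], $S$ denotes the relative entropy [14] of $\xi$ and $\Omega$ on $\cal A$. For a localized state it equals [8]
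\begin{equation}
S=-\langle\xi,\ln\Delta\,\xi\rangle=-\lim_{\theta\downarrow0}\theta^{-1}\ln\|\Delta^{\theta/2}\xi\|^2. \label{S}
\end{equation}
We assume that $E=\langle\xi,H\xi\rangle$ is finite, and write $J_i$ for the mean angular momentum in the plane $(x^{2i-1},x^{2i})$.

For free fields $\Delta$ is the second quantization of a one-particle operator $\Delta_1$ [15]. The vectors $\psi=\phi(f)\Omega$ with complex $f\in C_c^\infty(O)$ form a core for $\Delta_1^{1/2}$, and $\|\Delta_1^{1/2}\psi\|=\|\phi(f)^*\Omega\|$. Our aim is the one-particle inequality
\begin{equation}
\|e^{-R\tan\vartheta\,H}\psi\|\le q^{\,n}\,\|\Delta_1^{\vartheta/2\pi}\psi\|,\qquad
q=\frac{\cos\vartheta}{1+\sin\vartheta},\quad 0<\vartheta<\frac\pi2 . \label{main}
\end{equation}
With $n=0$ this is the inequality of [9]. It holds for any region of width $2R$ whenever opposite wedges have mutually inverse modular operators (see the appendix of [8]), as they do for free Bose and Fermi fields [16]. We will prove (\ref{main}) with $n=\ell$ in the partial wave $\ell\ge1$.

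Rotations commute with $\Delta_1$, so we may take $f=f_\ell(x^0,|{\bf x}|)Y_\ell(\hat{\bf x})$ with $Y_\ell$ a spherical harmonic. Put $\nu=\ell+(d-3)/2$ and $p^2=\omega^2-m^2$. On both sheets of the mass shell the Fourier transform of $f$ is a constant times $p^\ell Y_\ell(\hat{\bf p})g(\omega)$, where
\begin{equation}
g(\omega)=\int dx^0dr\;r^{\ell+d-2}f_\ell(x^0,r)\,e^{i\omega x^0}(pr)^{-\nu}{\rm J}_\nu(pr)
\end{equation}
and ${\rm J}_\nu$ is a Bessel function. The function $g$ is entire, has exponential type less than $R$, and decreases rapidly on the real axis. By the Paley--Wiener theorem,
\begin{equation}
g(\omega)=\int\check g(x)e^{i\omega x}dx,\qquad\check g\in C_c^\infty(-R,R). \label{PW}
\end{equation}
After absorbing a constant in $g$, we have $\|\psi\|^2=Q_+(g)$ and $\|\Delta_1^{1/2}\psi\|^2=Q_-(g)$, where
\begin{equation}
Q_\pm(g)=\int_{\pm\omega>\mu}|g|^2w\,d\omega,\qquad w(\omega)=|\omega-\mu|^\alpha|\omega+\mu|^\beta, \label{Q}
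\end{equation}
with $\mu=m$ and $\alpha=\beta=\nu$. For use in the next section we allow any exponents with
\begin{equation}
\alpha\ge\beta\ge1,\qquad a:=\tfrac12(\alpha+\beta-1). \label{ab}
\end{equation}
In the present case $a=\ell+(d-4)/2\ge\ell$.

We now pass to complex time $t=x+iy$. Define $\rho(y)$ for $y>0$ by $2\pi\int_0^\infty e^{-2\omega y}\rho(y)dy=1/w(\omega)$ for $\omega>\mu$. Up to a constant, $\rho$ is the convolution of $y^{\alpha-1}e^{2\mu y}$ and $y^{\beta-1}e^{-2\mu y}$ on the half line:
\begin{equation}
\rho(y)=C\,y^{2a}\int_{-1}^1(1+u)^{\alpha-1}(1-u)^{\beta-1}e^{2\mu yu}du . \label{rho}
\end{equation}
Convolution preserves logarithmic concavity [17]. The integral in (\ref{rho}) is convex in $y$, and its slope at $y=0$ is nonnegative because $\alpha\ge\beta$. Therefore
\begin{equation}
\ln\rho\ \mbox{ is concave},\qquad y^{-2a}\rho(y)\ \mbox{ is nondecreasing}. \label{prop}
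\end{equation}
For $F(t)=\int_\mu^\infty\hat F(\omega)e^{i\omega t}d\omega$, Plancherel's theorem gives
\begin{equation}
\int_{y>0}|F|^2\rho(y)\,dxdy=\int_\mu^\infty|\hat F|^2\frac{d\omega}{w},\qquad
\int\check g\,F\,dx=\int_\mu^\infty g\hat F\,d\omega. \label{berg}
\end{equation}
Every holomorphic $F$ for which the first integral is finite has this form. Indeed, the mean value inequality makes $F$ square integrable on horizontal lines, locally uniformly in $y$, and the Laplace transform of $\rho$ diverges for $\omega\le\mu$. Thus $Q_+^{1/2}$ is dual to a Bergman norm on the upper half plane.

To interpolate between $Q_+$ and $Q_-$ we deform the upper half plane into the lower one. For $0<\vartheta<\pi$ put
\begin{equation}
\delta=(R-|x|)\sin\vartheta+y\cos\vartheta,\qquad Y=R\sin\vartheta+y\cos\vartheta,
\end{equation}
and let $G_\vartheta=\{t:\delta>0\}$. Each $G_\vartheta$ contains the interval $(-R,R)$. With $z=\vartheta+i\tau$, the domain ${\cal G}=\{(t,z):t\in G_\vartheta\}\subset{\mathbb C}^2$ is pseudoconvex. In the appendix we verify this, and construct from complex boosts a plurisubharmonic function $\Phi$ on $\cal G$, independent of $\tau$, such that
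\begin{equation}
\rho(\delta)\le(1+\sin\vartheta)^{2a}e^{-\Phi}\le\rho(Y). \label{sand}
\end{equation}
The factor $(1+\sin\vartheta)^{2a}$ will produce the angular momentum term. Define
\begin{equation}
\|g\|_\vartheta=\sup\Big\{\Big|\int\check gF\,dx\Big|:\ F\mbox{ holomorphic on }G_\vartheta,\ \int_{G_\vartheta}|F|^2e^{-\Phi}\le1\Big\}. \label{norm}
\end{equation}
We need three properties of these norms.

First, for $\vartheta<\pi/2$ the domain $G_\vartheta$ lies in $y>-R\tan\vartheta$, and (\ref{prop}) and (\ref{sand}) give $e^{-\Phi}\le q^{2a}\rho(y+R\tan\vartheta)$. Inserting functions with compactly supported $\hat F$ in (\ref{norm}) and using (\ref{berg}), we find
\begin{equation}
\|g\|_\vartheta^2\ge q^{-2a}\,Q_+(e^{-R\omega\tan\vartheta}g). \label{low}
\end{equation}

Second, as shown in the appendix, $\|g\|_\vartheta$ is bounded on $0<\vartheta<\pi$, and
\begin{equation}
\limsup_{\vartheta\to0}\|g\|_\vartheta^2\le Q_+(g),\qquad\limsup_{\vartheta\to\pi}\|g\|_\vartheta^2\le Q_-(g). \label{bdry}
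\end{equation}

Third, let $g_z=\sum_ke^{c_kz}g_k$ be a finite sum, with real $c_k$ and with each $g_k$ as in (\ref{PW}). Then $v(z)=\|g_z\|^2_{{\rm Re}\,z}$ is subharmonic. This is a form of Berndtsson's theorem [18], and we deduce it by the method of Guan and Zhou [19] from the optimal extension theorem of B\l ocki [20]. That theorem applies to any pseudoconvex domain in ${\mathbb C}\times\{|z-z_0|<\epsilon\}$ with a plurisubharmonic weight $\Phi$. It states that a holomorphic $F$ on the slice $z=z_0$ has a holomorphic extension $\tilde F$ to the domain with
\[
\int|\tilde F|^2e^{-\Phi}\le\pi\epsilon^2\int_{z=z_0}|F|^2e^{-\Phi}.
\]
Apply it to a competitor $F$ in (\ref{norm}). The function $\int\check g_z(x)\tilde F(x,z)dx$ is holomorphic in $z$, so it equals its mean over the disc. The Cauchy--Schwarz inequality then shows that $v(z_0)$ is at most the mean of $v$ over the disc. Moreover $v$ is upper semicontinuous. For if $z\to z_0$, the competitors form a normal family by (\ref{sand}), and their limits are competitors at $z_0$ by Fatou's lemma and the lower semicontinuity of $e^{-\Phi}$.

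A bounded subharmonic function on a strip lies below the Poisson integral of its boundary values. The three properties therefore give
\begin{equation}
q^{-2a}Q_+(e^{-R\omega\tan\vartheta}g_\vartheta)\le\int Q_+(g_{i\tau})\,d\pi_0(\tau)+\int Q_-(g_{\pi+i\tau})\,d\pi_1(\tau). \label{poisson}
\end{equation}
Here $\pi_0$ and $\pi_1$ are the harmonic measures of the two edges seen from $\vartheta$. They have total mass one and do not depend on $w$.

We can now prove (\ref{main}). Let $\cal V$ be a finite-dimensional subspace of the core in the given partial wave, containing $\psi$. Let $\Delta_{\cal V}$ be the positive operator on $\cal V$ whose quadratic form is $\|\Delta_1^{1/2}\cdot\|^2$. Apply (\ref{poisson}) to $\psi_z=\Delta_{\cal V}^{(\vartheta-z)/2\pi}\psi$. Both integrands on the right equal $\langle\psi,\Delta_{\cal V}^{\vartheta/\pi}\psi\rangle$, so for $n\le a$
\begin{equation}
q^{-2n}\|e^{-R\tan\vartheta\,H}\psi\|^2\le\langle\psi,\Delta_{\cal V}^{\vartheta/\pi}\psi\rangle. \label{fin}
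\end{equation}
For $0<\theta<1$ the spectral theorem gives
\begin{equation}
\|\Delta_1^{\theta/2}\psi\|^2=\frac{\sin\pi\theta}{\pi}\int_0^\infty du\;u^{\theta-1}\inf_\chi\big(\|\psi-\chi\|^2+u^{-1}\|\Delta_1^{1/2}\chi\|^2\big),
\end{equation}
and the same formula holds for $\Delta_{\cal V}$ with $\chi$ restricted to $\cal V$. When $\cal V$ increases to a core, the right side of (\ref{fin}) thus decreases to $\|\Delta_1^{\vartheta/2\pi}\psi\|^2$. This proves (\ref{main}) with $n=\ell$ on the core, and by closure on the whole domain. Since (\ref{poisson}) is additive, the argument also applies when $\|\psi\|^2$ and $\|\Delta_1^{1/2}\psi\|^2$ are sums or integrals of forms (\ref{Q}), each with $a\ge n$.

Let ${\cal N}=d\Gamma(n)$ be the operator that adds up the numbers $n$ of all quanta. It commutes with $H$. By (\ref{main}), the operator $q^{-n}e^{-R\tan\vartheta\,H}\Delta_1^{-\vartheta/2\pi}$ extends to a contraction, and so does its second quantization. Together with Jensen's inequality this gives
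\begin{equation}
\|\Delta^{\vartheta/2\pi}\xi\|^2\ge\|q^{-\cal N}e^{-R\tan\vartheta\,H}\xi\|^2\ge\exp\big(-2RE\tan\vartheta-2\langle{\cal N}\rangle\ln q\big).
\end{equation}
In particular $\langle{\cal N}\rangle$ is finite. Since $\ln q=-\vartheta+O(\vartheta^3)$, eq.~(\ref{S}) yields
\begin{equation}
S\le2\pi\big(RE-\langle{\cal N}\rangle\big). \label{SN}
\end{equation}
On harmonics of degree $\ell$ the angular momenta of the different planes satisfy $\sum_i|j_i|\le\ell$. We conclude that {\it every finite-energy state of free scalar fields localized in a ball of radius $R$, in $d\ge4$, obeys}
\begin{equation}
S\le2\pi\Big(RE-\sum_i|J_i|\Big). \label{ball}
\end{equation}

For one rotation plane, the right side is smaller than that of (\ref{hod}) by the factor $\sqrt{(RE-|J|)/(RE+|J|)}$. The massless case provides a check. There $RH+(2\pi)^{-1}\ln\Delta_1$ is the conformal Hamiltonian [21], whose lowest value in the partial wave $\ell$ is $\ell+(d-2)/2$, consistent with (\ref{SN}).

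To see that (\ref{ball}) is optimal, we use coherent states $e^{i\phi(f)}\Omega$ of a single field, with $f$ real. Their entropy, energy and angular momenta are the corresponding quadratic forms in the one-particle vector $h=\phi(f)\Omega$. In the appendix we construct spherically symmetric vectors $h_0$ for which $S/(2\pi RE)\to1$ as $mR\to\infty$.

We add to $h_0$ waves running along the rim. Let $(\varrho,\varphi)$ be polar coordinates in the $i$th plane, and let $h_i$ correspond to the Cauchy data
\[
\phi=\chi\cos N\varphi,\qquad\dot\phi=(N/R)\,\chi\sin N\varphi .
\]
Here $\chi$ is smooth, invariant under rotations in each of the planes, and supported in the part of the ball where $\varrho>(1-\epsilon)R$. This wave has
\begin{equation}
J_i=\frac{N^2}{2R}\int\chi^2,\qquad E_i=\frac{N^2}4\int\chi^2\,(R^{-2}+\varrho^{-2})+O(1),
\end{equation}
so $J_i\ge(1-\epsilon)^2RE_i$ for large integers $N$. Its entropy is nonnegative. The vectors $h_0,h_1,\dots$ lie in orthogonal joint spectral subspaces of the rotation generators, so their contributions to $S$, $E$ and the $J_i$ add. By choosing their amplitudes we can realize any $E$ and $J_i$ with $\sum_i|J_i|<RE$, with an energy in $h_0$ arbitrarily close to $E-\sum_i|J_i|/R$. Hence, {\it for given $R$, $E$ and $J_i$ in this range, the supremum over masses and localized states is}
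\begin{equation}
\sup S=2\pi\Big(RE-\sum_i|J_i|\Big). \label{sup}
\end{equation}

\section{Entropy bound from fields of any spin in a cylinder}

We next ask whether the linear form survives for quanta with spin, in $2+1$ dimensions, and when only the cylindrical radius is prescribed, as in [5]. Let $d\ge3$ and
\[
O=\big\{|x^0|+\sqrt{(x^1)^2+(x^2)^2}<R\big\}.
\]
We take at most countably many free massive Bose and Fermi fields. Localization and entropy are defined as before, with $\cal A$ the field algebra of $O$, and $J$ is the mean angular momentum in the $(x^1,x^2)$ plane. The spin $s$ of a species means the largest modulus of that angular momentum in the rest frame. Restricting to observables, or to a smaller region, can only lower $S$ [14].

Consider one species, with its conjugate field included among the components. Test functions take values in a finite-dimensional representation $\cal D$ of the covering Lorentz group, in which we take rotations to be unitary. Covariance and locality give [22]
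\begin{equation}
\|\phi(f)\Omega\|^2=\int_{p^0>0}\hat f^\dagger M\hat f,\qquad
\|\phi(f)^*\Omega\|^2=\pm\int_{p^0<0}\hat f^\dagger M\hat f. \label{two}
\end{equation}
The integrals use the invariant measure on the mass shell, and the lower sign is for fermions. The matrix $M(p)$ is polynomial and satisfies $M(\Lambda p)={\cal D}(\Lambda^{-1})^\dagger M(p){\cal D}(\Lambda^{-1})$.

Fix the momentum $\bf k$ along the cylinder, which is absent for $d=3$. Put $\mu=\sqrt{m^2+{\bf k}^2}$ and $p_{\bf k}=(\mu,0,0,{\bf k})$. The Lorentz group of $(x^0,x^1,x^2)$ is covered by $SU(1,1)$, with rotations and boosts
\begin{equation}
r_\varphi=\begin{pmatrix}e^{i\varphi/2}&0\\0&e^{-i\varphi/2}\end{pmatrix},\qquad
b_\eta=\begin{pmatrix}\cosh\frac\eta2&\sinh\frac\eta2\\ \sinh\frac\eta2&\cosh\frac\eta2\end{pmatrix}.
\end{equation}
Define
\begin{equation}
\Psi(\Lambda)=M(p_{\bf k})^{1/2}\,{\cal D}(\Lambda^{-1})\,\hat f(\Lambda p_{\bf k}).
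\end{equation}
This extends to an entire function of the four entries of $\Lambda$. With $\omega=\mu\cosh\eta$, the first integral in (\ref{two}) is, up to a constant, $\int d{\bf k}\,d\omega\,d\varphi\,|\Psi(r_\varphi b_\eta)|^2$.

The second expression in (\ref{two}), including its sign, is obtained by replacing $\eta$ with $\eta+i\pi$. To see this, put $U(\eta)=M(p_{\bf k})^{1/2}{\cal D}(b_\eta^{-1}r_\varphi^{-1})$. By analyticity,
\[
M(r_\varphi b_\eta p_{\bf k})=U(\bar\eta)^\dagger U(\eta)
\]
for complex $\eta$. The points with ${\rm Im}\,\eta=\pi$ cover the negative mass shell. Since $b_{2\pi i}=-1$, we have $U(\eta-i\pi)=\pm U(\eta+i\pi)$ with the same sign as in (\ref{two}), and the two signs cancel.

Now let $f$ have angular momentum $j$. We decompose $\Psi$ into orthonormal components of spin projection $\sigma$, where $|\sigma|\le s$ and $j-\sigma$ is an integer. They satisfy
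\[
\Psi_\sigma(r_\varphi\Lambda r_{\varphi'})=e^{i(j\varphi+\sigma\varphi')}\Psi_\sigma(\Lambda).
\]
Suppose $j\ge s+2$. After averaging over $\varphi$ and $\varphi'$, the Taylor series of $\Psi_\sigma$ contains only the monomial $\Lambda_{11}^{j+\sigma}\Lambda_{12}^{j-\sigma}$ times powers of $\Lambda_{11}\Lambda_{22}$ and $\Lambda_{12}\Lambda_{21}$. At $\Lambda=r_\varphi b_\eta$ these two products equal $(\omega\pm\mu)/2\mu$. On both sheets of the mass shell we therefore have
\begin{equation}
|\Psi_\sigma|^2=|g_\sigma(\omega)|^2\,|\omega-\mu|^{j-\sigma}\,|\omega+\mu|^{j+\sigma}, \label{spinw}
\end{equation}
with $g_\sigma$ entire. Because $f$ is smooth and compactly supported in $O$, and $|{\rm Im}\,\mu\sinh\eta|\le|{\rm Im}\,\omega|+\mu$, the function $g_\sigma$ has exponential type less than $R$ and decreases rapidly on the real axis. So it has the form (\ref{PW}).

For $\sigma\le0$, the weight in (\ref{spinw}) satisfies (\ref{ab}) with $a=j-\frac12$. For $\sigma>0$ we absorb the polynomial $(\omega+\mu)^{\lceil\sigma\rceil}$ into $g_\sigma$, which preserves (\ref{PW}). Then $\alpha=j-\sigma\ge2$, and $\beta$ equals $\alpha$ for bosons and $\alpha-1$ for fermions. In every case (\ref{ab}) holds with $a\ge j-s-1$.

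For $j\le-s-2$ the same argument applies with $\Lambda_{22}$ and $\Lambda_{21}$. For the remaining values, $|j|\le s+1$, we use the known case $n=0$. Summing (\ref{poisson}) over the components and integrating over $\bf k$, we obtain (\ref{main}) with
\begin{equation}
n=\max(|j|-s-1,\,0).
\end{equation}

The derivation of (\ref{SN}) is unchanged on Bose and Fermi Fock spaces. Each quantum has energy $\omega\ge m$, so $n\ge|j|-(s+1)\omega/m$. We conclude that {\it every finite-energy state of free massive fields localized in a cylinder of radius $R$, in $d\ge3$, obeys}
\begin{equation}
S\le2\pi\big[(R+\lambda)E-|J|\big],\qquad\lambda=\sup_{\rm species}\frac{s+1}{m}. \label{cyl}
\end{equation}

Put $\epsilon=\lambda/R$. If $\epsilon<1/4$, this is strictly below (\ref{hod}) throughout the range
\[
2\epsilon\le\frac{|J|}{RE}\le\sqrt{1-4\epsilon^2},
\]
because the concave function $u+\sqrt{1-u^2}$ exceeds $1+\epsilon$ at both ends of that interval. For electrons in a cylinder of radius one centimetre, $\epsilon$ is less than $10^{-10}$. The states leading to (\ref{sup}) also exist for $d=3$, and enlarging the ball to the cylinder does not lower their entropy. Hence (\ref{cyl}) is optimal in the limit $\lambda/R\to0$.

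\section{Conclusions and discussions}

For free fields, rotation lowers the maximal entropy by an amount of first order in $J$. The capture experiments of [3,5] detect only a reduction of second order. The scalar bound (\ref{ball}) contains no mass, no number of species and no dimension-dependent constant, and all rotation planes contribute to it. The bound (\ref{cyl}) covers arbitrary spin and both of the dimensions considered in [5]. The nearly saturating states explain the linear form. Carrying the angular momentum takes an energy $|J|/R$ at the rim, where it contributes almost no entropy, and the remaining energy at the centre saturates Bekenstein's bound.

Our $S$ is a relative entropy, but it also limits the information stored in the system. If localized states are prepared with probabilities $p_k$, their Holevo information on $\cal A$ is at most $\sum_kp_kS_k$, by Donald's identity [14]. The right sides of (\ref{ball}) and (\ref{cyl}) are concave in the energy and angular momenta, so they bound this information in terms of the ensemble averages. For states that are perfectly distinguishable in $O$, the quantity bounded is $-\sum_kp_k\ln p_k$.

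We have not treated interacting fields or massless fields with spin, and we do not claim that the length $\lambda$ is the best possible. Self-gravity has been neglected, and this matters: with a suitable definition of its radius a Kerr black hole saturates (\ref{hod}) [3,4], so it exceeds the linear bound.

\section{Appendix}

{\it The weight $\Phi$.} We introduce a complex spatial coordinate $\zeta=\zeta_1+i\zeta_2$ and boost the point $(t,\zeta)$ by a complex rapidity about the edge $\zeta=R$ of a Rindler wedge. The imaginary parts of its null coordinates give the pluriharmonic functions
\begin{align*}
A&={\rm Im}\,[e^{iz}(R-\zeta+t)]=e^{-\tau}[(R-\zeta_1+x)\sin\vartheta+(y-\zeta_2)\cos\vartheta],\\
B&=-{\rm Im}\,[e^{-iz}(R-\zeta-t)]=e^{\tau}[(R-\zeta_1-x)\sin\vartheta+(y+\zeta_2)\cos\vartheta].
\end{align*}
At $\zeta=0$ we have $\delta=\min(e^\tau A,e^{-\tau}B)$. Hence $\cal G$ is pseudoconvex, and $-\ln\delta$ is plurisubharmonic on it.

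For $|\zeta|<\delta$ both $A$ and $B$ are positive. Since $-\sqrt{AB}$ is convex in $(A,B)$, the function $P=\zeta_1-\sqrt{AB}$ is plurisubharmonic there. It does not depend on $\tau$. Its maximum $\hat P(r)$ over the circle $|\zeta|=r$ is continuous, and is again plurisubharmonic in $(t,z,\zeta)$. We claim that
\begin{equation}
r(1+\sin\vartheta)-Y\le\hat P(r)\le r(1+\sin\vartheta)-\delta,\qquad0<r<\delta. \label{P}
\end{equation}
The left inequality follows by taking $\zeta=r$ and bounding the geometric mean by the arithmetic mean. For the right one, note that on the circle
\[
AB\ge(\delta-\zeta_1\sin\vartheta)^2-\zeta_2^2\cos^2\vartheta=(\zeta_1-\delta\sin\vartheta)^2+(\delta^2-r^2)\cos^2\vartheta.
\]
The difference between $\zeta_1$ and the square root of the last expression is nondecreasing in $\zeta_1$. At $\zeta_1=r$ it equals $r(1+\sin\vartheta)-\delta$.

Let $L$ be a tangent line of the convex function $-\ln\rho$, and write its slope as $-2b$. By (\ref{prop}), $b>0$ and $L\le-\ln\rho$. Define
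\begin{equation}
\Phi_L(t,z)=\inf_{0<r<\delta}\big[L(0)+2b\hat P(r)-2a\ln(br/a)-2a\big]. \label{PhiL}
\end{equation}
Kiselman's minimum principle [23] concerns a plurisubharmonic function on a pseudoconvex domain, both invariant under imaginary translations of one variable. It states that, if the fibres in that variable are connected, the infimum over the fibres is plurisubharmonic. We apply it to the variable $\ln\zeta$ on the pseudoconvex domain ${\rm Re}\ln\zeta<\ln\delta$. It follows that $\Phi_L$ is plurisubharmonic on $\cal G$.

Put $r'=(1+\sin\vartheta)r$ and $c(u)=u-1-\ln u\ge0$. By (\ref{P}), the bracket in (\ref{PhiL}) minus $2a\ln(1+\sin\vartheta)$ lies between
\[
L(Y)+2a\,c(br'/a)\qquad\mbox{and}\qquad L(\delta)+2a\,c(br'/a).
\]
If $a/b\le\delta$, we choose $r'=a/b$, and the upper expression is $L(\delta)\le-\ln\rho(\delta)$. If $a/b>\delta$, we choose $r'=\delta$, and by (\ref{prop}) it is
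\[
L(a/b)+2a\ln\frac a{b\delta}\le-\ln\rho(a/b)+2a\ln\frac a{b\delta}\le-\ln\rho(\delta).
\]
Consequently
\begin{equation}
L(Y)\le\Phi_L-2a\ln(1+\sin\vartheta)\le-\ln\rho(\delta).
\end{equation}
Let $\Phi$ be the upper semicontinuous regularization of $\sup_L\Phi_L$. It is plurisubharmonic and independent of $\tau$. Since $\sup_LL(Y)=-\ln\rho(Y)$ and $\rho(\delta)$ is continuous, it satisfies (\ref{sand}).

\medskip
{\it The limits (\ref{bdry}).} Let $0<\vartheta\le\pi/2$ and let $F$ be a competitor in (\ref{norm}). In the triangle $0<y<R-|x|$ we have $\delta\ge y$, so $e^{-\Phi}\ge C'y^{2a}$ by (\ref{rho}) and (\ref{sand}). The mean value inequality gives $|F(x+iy)|\le Cy^{-a-1}$ for $x\in{\rm supp}\,\check g$ and small $y>0$, uniformly in $F$ and $\vartheta$. Put
\[
\tilde g=\chi(y)\sum_{k=0}^N\check g^{(k)}(x)\frac{(iy)^k}{k!},
\]
where $N>a+1$ and $\chi$ is a narrow cutoff equal to one near zero. Then $\partial_{\bar t}\tilde g=O(y^N)$, and Stokes' theorem gives
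\begin{equation}
\int\check gF\,dx=2i\int_{y>0}F\,\partial_{\bar t}\tilde g\;dxdy. \label{stokes}
\end{equation}
This shows that $\|g\|_\vartheta$ is bounded for $\vartheta\le\pi/2$.

As $\vartheta\to0$, eq.~(\ref{sand}) shows that $e^{-\Phi}\to\rho(y)$ locally uniformly on the upper half plane. Any sequence of competitors therefore has a subsequence converging locally uniformly there. By Fatou's lemma its limit $F_0$ obeys $\int|F_0|^2\rho\le1$. Dominated convergence in (\ref{stokes}) shows that $\int\check gF\,dx$ tends to $\int g\hat F_0\,d\omega$, which by (\ref{berg}) has modulus at most $Q_+(g)^{1/2}$.

The bounds (\ref{sand}) are invariant under $(t,\vartheta)\to(-t,\pi-\vartheta)$. So $\|g\|_\vartheta$ is also bounded for $\vartheta\ge\pi/2$, and
\[
\limsup_{\vartheta\to\pi}\|g\|^2_\vartheta\le\int_\mu^\infty|g(-\omega)|^2w(\omega)\,d\omega .
\]
This is at most $Q_-(g)$, because $\alpha\ge\beta$ implies $w(\omega)\le w(-\omega)$ for $\omega>\mu$.

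\medskip
{\it The central wave packet.} Fix $R'<R$, put $\kappa=mR'$ and $K=\kappa^{2/5}$, and let $m\to\infty$. In the partial wave $\ell=0$ take
\begin{equation}
g(\omega)=\int du\,\exp\Big[-u^2+i(\omega+m)R'\tanh\frac u{2K}-\frac{i\kappa u}K\Big]. \label{packet}
\end{equation}
This has the form (\ref{PW}), with $\check g$ supported in $[-R',R']$. It is produced by smearing the field in time at ${\bf x}=0$, which is a limit of test functions in $O$ for both $Q_+$ and $Q_-$.

With $u'=2K\tanh(u/2K)$ and $\omega'=R'(\omega-m)/2K$, we can write
\[
g=\int e^{i\omega'u'}\,e^{-u^2+i\kappa(u'-u)/K}\cosh^2\frac u{2K}\;du'.
\]
Since $\kappa/K^3\to0$, the function multiplying $e^{i\omega'u'}$ tends to $e^{-u'^2}$ in $L^1$, together with all its derivatives. Thus $g\to\sqrt\pi\,e^{-\omega'^2/4}$, with uniformly rapid decrease in $\omega'$. It follows that $Q_+(g)$ is bounded away from zero, and that the normalized vector $\psi$ defined by $g$ has mean energy $m+O(K/R')=m(1+o(1))$.

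For $\omega\le-m$ we shift the contour in (\ref{packet}) to ${\rm Im}\,u=-\gamma K$, with $0<\gamma<\pi$. There
\[
{\rm Im}\tanh\frac u{2K}=-\frac{\sin\gamma}{\cosh({\rm Re}\,u/K)+\cos\gamma},
\]
so for every $N$
\begin{equation}
|g(\omega)|\le C_{N,\gamma}\,e^{-\gamma\kappa+\gamma^2K^2}\,(1+R'|\omega+m|)^{-N}.
\end{equation}
Let $\psi^*$ be the vector created by the adjoint of the operator that creates $\psi$. Then $\|\psi^*\|=\|\Delta_1^{1/2}\psi\|\le e^{-\gamma\kappa+o(\kappa)}$, and the energy of $\psi^*$ is also exponentially small.

The vector $h_0=\psi+\psi^*$ is created by a hermitian field in $O$. Its norm tends to one and its energy is $m(1+o(1))$. For $0<\gamma'<\gamma$, the spectral weight of $\psi$ in the range $-\ln\Delta_1<2\gamma'\kappa$ is at most $e^{2\gamma'\kappa}\|\Delta_1^{1/2}\psi\|^2$. This tends to zero, and hence so does the corresponding weight of $h_0$. The negative part of $-\ln\Delta_1$ has expectation value at most $\|\Delta_1^{1/2}h_0\|^2=\|h_0\|^2$. Therefore
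\begin{equation}
\liminf_{m\to\infty}\frac{\langle h_0,-\ln\Delta_1\,h_0\rangle}{2\pi R\,\langle h_0,Hh_0\rangle}\ge\frac{\gamma'R'}{\pi R}.
\end{equation}
The right side can be taken arbitrarily close to one, as was required for (\ref{sup}).

\end{document}
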